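\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\conv}{conv}

\title[The generalized Bang lemma without computation]{A proof of the generalized Bang lemma\\ without computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Ambrus's common generalization of the lemmas of Bang and Kadets in five sentences. Bang's function can be written as a sum whose last summand is the quantity to be bounded. The sum does not depend on the numbering of the vectors, so any vector may be taken to be the last. This removes the exchange computation and the averaging from the known proof. Separately, we show that no essentially different polynomial of degree at most two can replace Bang's function.
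\end{abstract}

\maketitle

\section{The theorem and what was known}

For $a=(u,v)\in\R^d\times\R^d$ write $\wh a=(v,u)$. Note that $\la a,\wh b\ra=\la b,\wh a\ra$.

\begin{theorem}[Ambrus {\cite[Theorem 1]{Amb}}]\label{main}
Let $W_1,\dots,W_n\subset\R^d\times\R^d$ be finite sets with $0\in\conv W_i$ for each $i$, and let $z_1,\dots,z_n\in\R^d\times\R^d$. Then there are $w_i\in W_i$ whose sum $w=w_1+\dots+w_n$ satisfies
\begin{equation}\label{goal}
\la w-z_k,\wh w_k\ra\ \ge\ \la w_k,\wh w_k\ra\qquad(k=1,\dots,n).
\end{equation}
\end{theorem}

Taking all vectors of the form $(u,u)$, with the vectors of each $W_i$ of equal length, gives the lemma behind Kadets's theorem on inradii \cite{Kad}. If moreover each $W_i$ is an antipodal pair, one gets the lemma behind Bang's solution of the plank problem \cite{Bang,Fen,Ball}.

The simplest proof of Theorem~\ref{main} known to me is Ambrus's own, which is already short. Following Bang, he maximizes a quadratic function and computes its change when one vector is exchanged for another. He then averages the resulting inequalities with suitable convex coefficients. Recent proofs of Bang's special case also use an exchange computation \cite{Ver,BP,AP}. Another route to the Euclidean special cases, due to Bogn\'ar \cite{Bog} and developed by Balitskiy \cite{Bal}, picks a farthest point, but it needs an extra dimension and a limit to handle the shifts.

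\subsection*{What is new}
Section~\ref{sec:proof} proves Theorem~\ref{main} in full, with no exchange computation, no averaging and no cited result. The function maximized is the same as Ambrus's, written differently. The simplification lies in the proof that a maximizer works, which is all the rest of his argument. Proposition~\ref{unique} shows that this overlap is unavoidable for any proof that maximizes a fixed polynomial of degree at most two. That proposition is not used in the proof of Theorem~\ref{main}.

The device of renumbering so that a given index comes last is borrowed from game theory, where it is the standard way to handle Rosenthal's potential \cite{Ros,FPT}. Using $0\in\conv W$ only through the sign of a linear function is also standard; see \cite{Bar} and \cite[Section 2]{Bal}.

\section{The proof}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $w_i\in W_i$ to maximize
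\[
F=\sum_{k=1}^n\la w_1+\dots+w_{k-1}-z_k,\ \wh w_k\ra .
\]
Each pair of distinct indices $\{i,k\}$ contributes $\la w_i,\wh w_k\ra=\la w_k,\wh w_i\ra$ once, so $F$ does not depend on how the triples $(W_i,z_i,w_i)$ are numbered, and it suffices to check \eqref{goal} for $k=n$.
Only the last summand contains $w_n$, so $w_n$ maximizes that summand over $W_n$.
The summand is linear in $w_n$ and $0\in\conv W_n$, so its maximum is nonnegative.
Thus $\la w-w_n-z_n,\wh w_n\ra\ge0$, which is \eqref{goal}.
\end{proof}

\section{Comparison with the known proof}

Besides choosing a maximizer, the proof in \cite{Amb} takes the following steps.
\begin{enumerate}
\item[(a)] It splits $w_i=(u_i,v_i)$ and $z_i=(x_i,y_i)$, and restates \eqref{goal} in these coordinates.
\item[(b)] It chooses convex coefficients $\alpha(w_k')$ with $\sum_{w_k'\in W_k}\alpha(w_k')\,w_k'=0$.
\item[(c)] It expands the change of the function under each exchange $w_k\to w_k'$.
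\item[(d)] It sums the resulting inequalities with the weights $\alpha(w_k')$, and rearranges the sum into the inequality of (a).
\end{enumerate}
Dropping (a) is a matter of notation. Step (c) disappears because the quantity to be bounded is itself a summand of $F$, so no difference of two values of $F$ is ever formed. Steps (b) and (d) give way to the fact that a linear function which is negative on a set is negative on its convex hull. The new form of $F$ also explains where the function comes from: its $k$-th summand is the slack in the $k$-th inequality \eqref{goal} when only the first $k$ sets are present.

The proof uses convexity only to know that the last summand can be made nonnegative. So it proves, for arbitrary nonempty finite sets $W_i$:
\begin{quote}
\emph{If for each $k$ the $k$-th inequality in \eqref{goal} can be satisfied by a choice of $w_k\in W_k$, whatever the other $w_i\in W_i$ are, then all $n$ inequalities can be satisfied at once.}
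\end{quote}
Under this weaker hypothesis the coefficients in (b) need not exist. Also, $\la a,\wh b\ra$ may be replaced by any symmetric bilinear form on a real vector space. In particular, erasing the hats gives a direct proof of the lemmas of Bang and Kadets, shifts included.

\section{The function cannot be simplified}

One might hope to simplify further by maximizing something else, such as a linear function or the squared distance of $w$ from a point depending affinely on the $z_i$. We show that this is impossible.

Fix $n,d\ge1$, and write $\mathbf w=(w_1,\dots,w_n)$ and $\mathbf z=(z_1,\dots,z_n)$. Call a function $\Phi(\mathbf w,\mathbf z)$ \emph{valid} if, for all $W_i$ and $z_i$ as in Theorem~\ref{main}, every maximizer of $\Phi(\cdot,\mathbf z)$ on $W_1\times\dots\times W_n$ satisfies \eqref{goal}.

\begin{proposition}\label{unique}
A real polynomial $\Phi(\mathbf w,\mathbf z)$ of total degree at most two is valid if and only if $\Phi=cF+h(\mathbf z)$ for a constant $c>0$ and a polynomial $h$.
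\end{proposition}

\begin{proof}
Section~\ref{sec:proof} shows that these polynomials are valid. Conversely, let $\Phi$ be valid and fix $k$. Let $y=((w_i)_{i\ne k},\mathbf z)$ denote all the variables other than $w_k$, and write
\[
\Phi=Q(w_k)+\la L(y),w_k\ra+R(y),\qquad
G(y)=\sum_{i\ne k}\wh w_i-\wh z_k=\nabla_{w_k}F,
\]
where $Q$ is a quadratic form and $L$ is an affine map. The $k$-th inequality in \eqref{goal} reads $\la G(y),w_k\ra\ge0$.

\emph{Freezing the other vectors.} Let $\Omega$ be the set of those $y$ for which
\[
\la z_i,\wh w_i\ra<-|w_i|\Bigl(2+\sum_{j\ne k}|w_j|\Bigr)\qquad\text{for all }i\ne k .
\]
It is open and nonempty, and it puts no condition on $z_k$. Given $y\in\Omega$, take $W_i=\{w_i,-w_i\}$ for $i\ne k$. Let $W_k$ be any finite set of vectors of length at most $2$ with $0\in\conv W_k$. By the Cauchy--Schwarz inequality, every selection that uses $-w_i$ for some $i\neq k$ violates the $i$-th inequality in \eqref{goal}. Hence every maximizer of $\Phi$ uses $w_i$ for all $i\ne k$, and validity gives:
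\begin{equation}\label{star}
\text{if $x$ maximizes $Q(x)+\la L(y),x\ra$ on $W_k$, then $\la G(y),x\ra\ge0$.}
\end{equation}

\emph{The linear part.} Apply \eqref{star} to $W_k=\{x,-x\}$ with $|x|=1$. It shows that $\la L(y),x\ra\ge0$ implies $\la G(y),x\ra\ge0$. So $L(y)$ is a positive multiple of $G(y)$ on the nonempty open set $\Omega\cap\{G\ne0\}$. The coordinates of $L$ and $G$ therefore satisfy $L_rG_s=L_sG_r$ as polynomials. The $2d\ge2$ linear forms $G_r$ are linearly independent, since they involve different coordinates of $z_k$. Hence $L_1G_2=L_2G_1$ forces $G_1$ to divide $L_1$. As $L_1$ is affine, $L_1=c_kG_1$ for a constant $c_k$. It follows that $L=c_kG$ and $c_k>0$.

\emph{The quadratic part.} Let $|x|=1$ and $t\ne0$. Take $y\in\Omega$ and adjust $z_k$ so that $G(y)=tx$. Apply \eqref{star} to $W_k=\{x,-2x\}$. The unique maximizer is $x$ if $t>0$, and it is $-2x$ if $t<0$. So the value at $x$ minus the value at $-2x$, which equals $3(c_kt-Q(x))$, has the sign of $t$. Letting $t\to0$ from both sides gives $Q(x)=0$.

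Thus $\nabla_{w_k}\Phi=c_k\nabla_{w_k}F$ for every $k$. For $j\ne k$ the polynomial $F$ contains the nonzero mixed term $\la w_j,\wh w_k\ra$, so equality of the mixed derivatives of $\Phi$ gives $c_j=c_k$. If $c$ is the common value, then $\Phi-cF$ does not depend on $\mathbf w$.
\end{proof}

\begin{remark}
A greedy construction is also unlikely to replace the maximization. Let $m_{ij}=m_{ji}$ be the edge weights of a graph on $n$ vertices, with $m_{ii}=0$. Take $d=n$, $z_i=0$ and $W_i=\{p_i,-p_i\}$, where $p_i=(e_i,-\frac12\sum_j m_{ij}e_j)$ and $e_1,\dots,e_n$ is the standard basis. Then $\la p_i,\wh p_j\ra=-m_{ij}$. For $w_i=\varepsilon_ip_i$, condition \eqref{goal} says that $\sum_{i\ne k}m_{ik}\varepsilon_i\varepsilon_k\le0$ for all $k$. This means that moving a single vertex cannot increase the weight of the cut defined by the signs. Finding such a cut, for integer weights written in binary, is complete for the class PLS of polynomial local search problems \cite{SY}. So a polynomial-time rule for choosing the $w_i$ would solve every problem in PLS in polynomial time.
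\end{remark}

\end{document}
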